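\documentclass[amsmath,amssymb,pra]{revtex4}

\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\newcommand{\eps}{\epsilon}
\newcommand{\hD}{\hat\Delta}
\newcommand{\tu}{\tilde u}
\newcommand{\tv}{\tilde v}
\newcommand{\tz}{\tilde z}
\newcommand{\eref}[1]{(\ref{#1})}

\begin{document}
\title{Stable interior-gap superfluidity at the nodes of the gap function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study interior-gap states in a mixture of heavy and light Fermions with a finite-range attraction. If the $s$-wave gap function has a radial node below the heavy Fermi momentum and the mass ratio is large, the unpaired particles collect in a thin shell around the node. We prove that this {\em gapless} state is the unique ground state of the BCS energy functional among all periodic states, whatever their period, and that its superfluid density is positive. It is therefore stable against FFLO pairing and against phase separation. A square well suffices, however shallow it is.
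\end{abstract}
\maketitle

\section{Introduction}
Experiments with cold atoms can now prepare Fermi mixtures with unequal populations and unequal masses.\cite{exp} They have revived an old question: how does a Bardeen-Cooper-Schrieffer (BCS) superfluid accommodate an excess of one species? The extra particles may be expelled into a separate normal region.\cite{BCR} They may stay in a spatially modulated condensate, as in the states of Fulde and Ferrell and of Larkin and Ovchinnikov (FFLO).\cite{FFLO} Or they may stay in a uniform condensate and fill a shell in momentum space.\cite{Sarma} Liu and Wilczek (LW) proposed that this last state, which has two gapless Fermi surfaces, is favored at weak coupling when the majority species is much the heavier one.\cite{LW} It is known as the interior-gap or breached-pair state.\cite{Liu}

Wu and Yip (WY) found that, for a weak contact interaction, this state has a negative superfluid density.\cite{WY} Later studies of the contact model found a stable uniform gapless phase only at strong coupling and with a single Fermi surface.\cite{contact} Forbes, Gubankova, Liu, and Wilczek showed that a momentum-dependent interaction can make a state with two Fermi surfaces the lowest among {\em uniform} states.\cite{FGLW} For a separable interaction they minimized over one gap parameter. For a local potential they made a numerical search, which they describe as plausible but not rigorous. The instability of WY, however, leads to a non-uniform state, so a comparison of uniform states cannot exclude it. Other proposals use a second band\cite{twoband} or $p$-wave pairing.\cite{GMW} In the latter the gapless regions open around the angular nodes of the gap, an idea close to the one used here. The mathematical results on imbalanced gases that we know of are also restricted to uniform states.\cite{imbalanced} For balanced gases there is a criterion that rules out non-uniform minimizers.\cite{balanced}

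In this paper we show that a gapless interior-gap state can be the mean-field ground state when all non-uniform states are allowed to compete. We use a single local $s$-wave attraction, which may be arbitrarily weak. The key point is that the gap function of a finite-range potential can change sign as a function of $|{\bf p}|$. We prove that, at large mass ratio, the ground state has two Fermi surfaces for each such node below the heavy Fermi momentum, and a positive superfluid density. To our knowledge this is the first proof that an interior-gap state of a local potential is a ground state, and the first to include competitors of arbitrary period and amplitude.

\section{The model and the gap equation}
We consider two species of Fermions with masses $m_h>m_l$, in three dimensions and at zero temperature. Unlike particles interact through a potential $-W(r)$, where $W\ge0$ is radial, bounded, and zero for $r>R$. We set $\hbar=2m_r=1$, with $m_r$ the reduced mass, and put $\eps=m_l/(m_h+m_l)=1/2m_h$. The dispersions are
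\begin{equation}
\xi_h=\eps(p^2-k^2),\qquad \xi_l=\xi-\xi_h,\qquad \xi=p^2-\mu ,
\end{equation}
where $k=p_{Fh}$ is the heavy Fermi momentum and $\mu=\mu_h+\mu_l$. We keep $W$, $\mu$, and $k$ fixed, with $k^2>\mu$, and take $\eps$ small. For $\mu>0$ the light Fermi momentum then tends to $p_F=\sqrt\mu$.

A mean-field state is described by the operator
\begin{equation}
\Gamma=\begin{pmatrix}\gamma&\alpha\\ \alpha^\dag&1-\eta\end{pmatrix},\qquad 0\le\Gamma\le1 .
\end{equation}
Its entries have the kernels $\gamma(x,x')=\langle a_l^\dag(x')a_l(x)\rangle$, $\eta(y,y')=\langle a_h^\dag(y)a_h(y')\rangle$, and $\alpha(x,y)=\langle a_h(y)a_l(x)\rangle$. We admit every $\Gamma$ that is periodic under some Bravais lattice and has finite density and kinetic energy per volume. This includes plane-wave and crystalline FFLO states, vortex-antivortex lattices, and domain patterns of any size. As in Refs.~\onlinecite{WY,FGLW}, only the pairing part of the interaction is kept, so that the grand potential per volume is the BCS functional
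\begin{equation}\label{Omega}
\Omega(\Gamma)=\Tr\xi_l\gamma+\Tr\xi_h\eta-\langle\alpha,W\alpha\rangle .
\end{equation}
Here $\Tr$ is the trace per volume, $\langle A,B\rangle=\Tr A^\dag B$, and $\|A\|^2=\langle A,A\rangle$. We regard pair kernels as functions of $r=x-y$ and $y$, on which $W$ acts by multiplication. The pairing field is $\Delta=W\alpha$. A function $f(r)$ is identified with the convolution operator of symbol $\hat f(p)=\int d^3r\,e^{-ip\cdot r}f(r)$. For a periodic function $\psi(y)$, $\|\psi\|^2$ denotes the spatial average of $|\psi|^2$. We abbreviate $\int d^3p/(2\pi)^3$ by $\int_p$.

For a real, radial, uniform field $\Delta(r)$ the quasiparticle energies are
\begin{equation}\label{Ek}
E_{h,l}=\xi_{h,l}+\frac{K-\xi}{2},\qquad K=\sqrt{\xi^2+4\hD^2},
\end{equation}
and the coherence factors obey $u^2=1-v^2=(1+\xi/K)/2$, $uv=\hD/K$. Since $k^2>\mu$, $E_l$ is always positive. In the breach $S=\{p:E_h<0\}$ the heavy states are full and the light states are empty. Outside it $\gamma=\eta=v^2$ and $\hat\alpha=uv$. The gap equation is
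\begin{equation}\label{gap}
\Delta(r)=W(r)\int_{p\notin S}e^{ip\cdot r}\,\frac{\hD(p)}{K(p)} .
\end{equation}

Without the breach, Eq.~\eref{gap} is the ordinary BCS equation and does not contain $\eps$. We make two assumptions on its solution.
\begin{itemize}
\item[(H1)] For $S=\emptyset$, Eq.~\eref{gap} has a real radial solution $\Delta_0$ with $\hD_0(p)\ne0$ for $p^2\le\mu$. The operator $K_0-W$ is non-negative, and its zero mode $a_0$, given by $\hat a_0=\hD_0/K_0$, is non-degenerate.
\item[(H2)] On $0\le p\le k$ the function $\hD_0$ has exactly $n\geq0$ zeros. They are simple and lie in $0<p<k$.
\end{itemize}
The operator condition in (H1) is the criterion, mentioned above, for a uniform ground state of the balanced gas.\cite{balanced}

Both assumptions are easy to meet. Let $W=\lambda W_1$, $\mu>0$, and $p_FR<\pi/2$. We show in the Appendix that (H1) holds for all small $\lambda$. Moreover $\hD_0$, suitably normalized, converges together with its derivative to
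\begin{equation}\label{F}
F(p)=\int d^3r\,W_1(r)\,j_0(p_Fr)\,j_0(pr),\qquad j_0(x)=\frac{\sin x}{x},
\end{equation}
as $\lambda\to0$. For the square well, $W_1=1$ for $r<R$,
\begin{equation}
F(p)=4\pi\,\frac{p_F\cos p_FR\,\sin pR-p\sin p_FR\,\cos pR}{p\,p_F\,(p^2-p_F^2)} .
\end{equation}
The zeros of $F$ are the solutions $p\ne p_F$ of $p\cot pR=p_F\cot p_FR$. They are simple, and there is one in each interval $j\pi<pR<(j+\frac12)\pi$, $j=1,2,\dots$. Thus every sufficiently shallow square well satisfies (H1), and (H2) with $n=1$, when
\begin{equation}\label{window}
0<p_FR<\pi/2,\qquad 3\pi/2\le p_{Fh}R\le2\pi .
\end{equation}
Larger values of $p_{Fh}$ give any desired $n$.

The role of the nodes can be read from Eq.~\eref{Ek}. The term $(K-\xi)/2$ is of order one, while $\xi_h$ is of order $\eps$. Hence $E_h$ can be negative only close to a node below $k$. More precisely (see Appendix), for small $\eps$ Eq.~\eref{gap} has a real radial solution $\Delta_*=\Delta_0+O(\eps)$ whose breach consists of $n$ shells, one around each node. Their widths are of order $\eps^{1/2}$. They are bounded by $2n$ Fermi surfaces $p=p_i$, at which $|\partial E_h/\partial p|$ is also of order $\eps^{1/2}$. We call this state $\Gamma_*$. In the window \eref{window} it has the form proposed by LW: the pairing is strongest at the smaller Fermi surface, and unpaired heavy particles fill a shell $p_1<p<p_2$ that lies between $p_{Fl}$ and $p_{Fh}$.

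\section{Current response}
Let the condensate move with a small velocity ${\bf w}$, and let the quasiparticles relax while the gap function is held fixed. The calculation of WY then gives the superfluid mass density
\begin{equation}\label{frozen}
\rho_M^{(0)}=m_hn_h+m_ln_l-\frac1{6\pi^2}\sum_{i=1}^{2n}\frac{p_i^4}{|\partial E_h/\partial p|_i},
\end{equation}
where $n_{h,l}$ are the number densities. For a constant gap the slope at the outer Fermi surface is at most $p_2/m_h$. That surface alone then cancels the mass of a full heavy Fermi sphere of radius $p_2$. In $\Gamma_*$ the slopes are set by the walls of the node instead, and are of order $\eps^{1/2}$ rather than $\eps$. The paramagnetic term in Eq.~\eref{frozen} is therefore $O(\eps^{-1/2})$, while the diamagnetic term is of order $\eps^{-1}$.

This explains why $\Gamma_*$ escapes the instability, but it does not prove stability. The gap function can adjust to the flow, and a modulation of short wavelength or large amplitude might still lower the energy. Our main result excludes all these possibilities.

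\medskip\noindent
{\bf Theorem.} {\em Assume {\rm(H1)} and {\rm(H2)}. There are $\eps_0,c>0$, depending only on $W$, $\mu$, and $k$, such that the following holds for $0<\eps<\eps_0$. For every periodic state $\Gamma$, with pairing field $\Delta$, there is a periodic function $\psi(y)$ such that}
\begin{equation}\label{main}
\Omega(\Gamma)-\Omega(\Gamma_*)\ge c\left[\,\eps\|\nabla\psi\|^2+\eps\big\||\psi|-1\big\|^2+\|\Delta-\Delta_*\psi\|^2\right].
\end{equation}

The proof is given in the Appendix. We draw three consequences here.

First, $\Gamma_*$ is the unique ground state up to a global phase. Indeed, $\Omega(\Gamma)=\Omega(\Gamma_*)$ forces $\Delta=e^{i\theta}\Delta_*$ with constant $\theta$. Then $\Gamma$ must minimize the quadratic Hamiltonian with this field. That minimizer is unique, because $E_h$ vanishes only on a set of measure zero.

Second, the state does not phase separate. It is the only minimizer at its chemical potentials, so any other state or mixture of states with the same average densities has a higher energy.

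Third, the superfluid density is positive, with all relaxation included. Consider any state whose pairs carry momentum ${\bf q}=(m_h+m_l){\bf w}$, so that $\Delta=f(r)e^{iq\cdot y}$ with arbitrary $f$. Let $\psi_{q'}$ be the Fourier coefficients of $\psi$, and let $\tau^2=\sum_{q'\ne q}|\psi_{q'}|^2$. Then $\|\Delta-\Delta_*\psi\|\ge\tau\|\Delta_*\|$ and $\|\nabla\psi\|\ge|q\psi_q|$. Also $|\psi_q|+\tau+\||\psi|-1\|\ge1$, so one of these three numbers is at least $1/3$. Equation \eref{main} gives
\begin{equation}
\Omega(\Gamma)-\Omega(\Gamma_*)\ge c'\eps\min(q^2,1)
\end{equation}
with $c'>0$ independent of $\eps$. Since $\eps q^2\ge\frac12m_hw^2$, the coefficient $\rho_M$ in the kinetic energy $\frac12\rho_Mw^2$ satisfies
\begin{equation}
\rho_M\ge c'm_h>0 .
\end{equation}

\section{Summary and discussion}
Under (H1) and (H2) we have determined the mean-field ground state at large mass ratio. It is uniform, and it has $2n$ Fermi surfaces, where $n$ is the number of nodes of the gap function below $p_{Fh}$. For $n=0$ it is a fully gapped BCS state. For $n\ge1$ it is a gapless interior-gap superfluid with positive superfluid density, lower in energy than every FFLO or phase-separated state. Since shallow square wells qualify, there is no lower bound on the coupling that is independent of the mass ratio, as LW had anticipated. There is no conflict with WY, because a contact interaction gives a gap without nodes. The state also differs from the examples of Ref.~\onlinecite{FGLW}, in which the heavy Fermi surface is left almost undisturbed. Here both Fermi surfaces are created by the pairing.

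The result has limits. We have not computed $\eps_0$. The required mass ratio grows as the coupling is reduced, and the example needs $p_{Fh}R>\pi$, so we make no claim about present atomic mixtures. Also, the theorem concerns the functional \eref{Omega}, which is the setting of the earlier debate, and not the exact many-body ground state. It leaves out Hartree terms and fluctuation effects such as induced pairing among the gapless quasiparticles.\cite{BFS}

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}
In this appendix we construct $\Gamma_*$, prove the theorem, and verify the statements about weak potentials. We put $t=\eps^{1/2}$. The positive constants $c$ and $C$ do not depend on $\eps$, on $\Gamma$, or on its lattice, and $o(1)$ refers to $\eps\to0$ with the same uniformity.

The plan is to bound $\Omega$ from below by the energy of a gas with matched Fermi surfaces, minus a gain due to unpaired particles. We then show that any deformation of the condensate costs more in the first term than it gains in the second.

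\subsection*{1. The uniform solution}
Write $\Delta=W^{1/2}\phi$, with $\phi$ real, radial, and square integrable on $r\le R$. Let $\phi_0=W^{1/2}a_0$. Each derivative of $\hD$ is bounded by a multiple of $\|\phi\|$. For $\phi$ in a small closed ball around $\phi_0$, (H1) gives $K\ge c(1+p^2)$. It also shows that $\kappa=2/(K+\xi)$ is smooth, positive, and bounded. In terms of $\kappa$,
\begin{equation}
E_h=\eps(p^2-k^2)+\kappa\hD^2,\qquad z\equiv v/u=\kappa\hD .
\end{equation}
In a fixed neighborhood of each node, the second derivative of $\kappa\hD^2$ lies between two positive constants. On the rest of $[0,k]$, $\kappa\hD^2\ge c$. For $p>k$, $E_h>0$. Hence for small $\eps$ the zeros of $E_h$ are two for each node, one on either side at a distance of order $t$, and the slopes there are of order $t$. In these neighborhoods convexity gives
\begin{equation}\label{slope}
|E_h(p)|\ge c\,t\,d(p),\qquad d(p)=\min_i\big||p|-p_i\big| .
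\end{equation}

Define $\hat a=\hD/K$ for all $p$, and $\hat a_S=1_S\hat a$. The volume of $S$ and the values of $\hat a$ on $S$ are both $O(t)$, so $|a_S(r)|\le C\eps$. The gap equation reads
\begin{equation}
\Phi(\phi)\equiv\phi-W^{1/2}a=-W^{1/2}a_S .
\end{equation}
The map $\Phi$ is continuously differentiable, $\Phi(\phi_0)=0$, and $\Phi'(\phi_0)=1-W^{1/2}\xi^2K_0^{-3}W^{1/2}$. By (H1) the compact operator $W^{1/2}K_0^{-1}W^{1/2}$ is at most $1$. Since $\hD_0$ is analytic, $\xi^2K_0^{-3}<K_0^{-1}$ almost everywhere. Thus $\Phi'(\phi_0)$ is invertible, and $\Phi$ has a Lipschitz local inverse. The map $\phi\mapsto\Phi^{-1}(-W^{1/2}a_S)$ is continuous, and it is compact because $\hat a_S$ is bounded and supported in $p\le k$. It sends the ball into an $O(\eps)$ neighborhood of $\phi_0$. Schauder's theorem gives a fixed point $\phi_*$, and we set $\Delta_*=W^{1/2}\phi_*$.

From now on $K,a,a_S,u,v,z,\kappa,S,E_h$, and $\hD$ refer to $\Delta_*$. We have
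\begin{equation}\label{star}
Ka=\Delta_*,\qquad \phi_*=W^{1/2}(a-a_S),\qquad (K-W)a=-Wa_S ,
\end{equation}
\begin{equation}\label{Ostar}
\Omega(\Gamma_*)=\|\phi_*\|^2+\int_p\frac{\xi-K}2+\int_{p\in S}E_h .
\end{equation}
The zero eigenvalue of $K_0-W$ is isolated, since $K_0\geq c$ and $W$ is relatively compact. Also $K-K_0\to0$ uniformly and $a\to a_0$ in norm. Therefore
\begin{equation}\label{perp}
\langle\beta,(K-W)\beta\rangle\ge c\langle\beta,K\beta\rangle\qquad\text{for }\beta\perp a .
\end{equation}

\subsection*{2. Separating the unpaired particles}
Fix a smooth nondecreasing function $\omega(|p|)\le p^2-k^2$ that equals $p^2-k^2$ for $p\le k$, is positive for $p>k$, and equals $1$ for $p\ge\Lambda_0$. Take constants $\Lambda\ge2\Lambda_0$ and $M$, to be fixed in part 6. Define truncated coherence factors by
\begin{equation}\label{trunc}
\tz=\vartheta z,\qquad \vartheta=1_{p\le\Lambda}\min(1,M\eps/\hD^2),\qquad \tu=(1+\tz^2)^{-1/2},\qquad \tv=\tz\tu .
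\end{equation}

It suffices to treat states for which $\gamma,\eta,\alpha$ are supported on momenta below some $p_c\ge\Lambda$. Indeed, compressing a general state to such momenta changes $\Omega$ and $\Delta$ by amounts that vanish as $p_c\to\infty$. The corresponding functions $\psi$ are bounded in $H^1$ of the unit cell by Eq.~\eref{main} itself, and a weak limit again satisfies that inequality.

Let $\phi=W^{1/2}\alpha$ and $\Delta=W^{1/2}\phi$ belong to such a state, and let $\Gamma_{\rm vac}={\rm diag}(0,1)$. Then
\begin{equation}
\Omega(\Gamma)=\Tr H(\Gamma-\Gamma_{\rm vac})+\|\phi\|^2,\qquad
H=\begin{pmatrix}\xi_l&-\Delta\\-\Delta^\dag&-\xi_h\end{pmatrix},
\end{equation}
with $H$ compressed to $p\le p_c$. Put $\nu=\eps(k^2-\mu)>0$. The diagonal entries of $H-\nu$ are $(1-\eps)\xi$ and $-\eps\xi$, so this operator has matched Fermi surfaces. Let $\Gamma'$ be the projector $1(H<\nu)$, extended by the vacuum beyond $p_c$, and define
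\begin{equation}
\Omega'=(1-\eps)\Tr\xi\gamma'+\eps\Tr\xi\eta'-2\Re\langle\Delta,\alpha'\rangle+\|\phi\|^2 .
\end{equation}
At each Bloch momentum $H$ is a matrix, of size $2d_0$ say. Writing ${\cal N}$ for the number of eigenvalues, we have
\begin{equation}\label{count}
\tr H(\Gamma-\Gamma_{\rm vac})-\tr(H-\nu)(\Gamma'-\Gamma_{\rm vac})\ge\int_0^\nu ds\,[{\cal N}(H<s)-d_0] .
\end{equation}

Let $U(y)$ be any measurable periodic function with $|U|=1$. For $f$ in the $d_0$-dimensional heavy space, put $g=\tu^{-1}Uf$. The vector $(\tv g,f)$ lies in the space on which $H$ acts, and its norm is that of $g$. Since $\xi_h\ge\eps\omega$, the expectation of $H$ in this vector is at most $-(g,Gg)$, where
\begin{equation}\label{G}
G=\eps\,\tu U\omega\bar U\tu-\tv^2\xi_l+\big(\tv\Delta\bar U\tu+{\rm h.c.}\big).
\end{equation}
At each Bloch momentum $G-\eps$ has finite rank. The min-max principle gives ${\cal N}(H<s)\ge d_0-{\cal N}(G\le-s)$ for $s>0$. Inserting this in Eq.~\eref{count} and integrating over the Brillouin zone, we obtain
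\begin{equation}\label{sep}
\Omega(\Gamma)\ge\Omega'+\Tr G\,1(G<0).
\end{equation}

\subsection*{3. The paired part}
Following the derivation of Ginzburg-Landau theory in Ref.~\onlinecite{FHSS}, we write
\begin{equation}
\alpha'=a(r)\psi(y)+\beta(r,y),\qquad \beta(\cdot,y)\perp a\ \text{ for every }y .
\end{equation}
This defines the function $\psi$ of the theorem. We choose $U=\psi/|\psi|$, with $U=1$ where $\psi=0$, and set
\begin{equation}
\sigma=|\psi|-1,\qquad \zeta=\phi-\phi_*\psi,\qquad
\delta=\Delta\bar U-\Delta_*=\Delta_*\sigma+W^{1/2}\zeta\bar U .
\end{equation}

Since $\Gamma'$ is a projector, $\gamma'-\gamma'^2=\alpha'\alpha'^\dag$ and $\eta'-\eta'^2=\alpha'^\dag\alpha'$. Using $\xi=K(1-2v^2)$, we get
\begin{equation}
\Tr\xi\gamma'=\Tr K\alpha'\alpha'^\dag+\Tr K(\gamma'-v^2)^2-\int_pKv^4 ,
\end{equation}
and likewise for $\eta'$. Hence
\begin{equation}\label{sos}
\Omega'\ge{\cal A}+\eps{\cal B}+c\|\gamma'-v^2\|^2-\int_pKv^4 ,
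\end{equation}
where
\[
{\cal A}=\langle\alpha',K\alpha'\rangle-2\Re\langle\phi,W^{1/2}\alpha'\rangle+\|\phi\|^2,\qquad
{\cal B}=\langle\alpha',\alpha'K-K\alpha'\rangle .
\]

In ${\cal A}$ the operator $K$ acts on $r$ at fixed $y$. We expand in $\alpha_1=\alpha'-aU=a\sigma U+\beta$ and $\phi_1=\phi-\phi_*U$, noting that $\delta=W^{1/2}\phi_1\bar U$. By Eq.~\eref{star} the linear terms of ${\cal A}$ add up to $-2\Re\langle a_S,\delta\rangle$, so that exactly
\begin{equation}\label{Aexp}
{\cal A}+2\Re\langle a_S,\delta\rangle=\|\phi_*\|^2-\int_pKu^2v^2+\langle\alpha_1,(K-W)\alpha_1\rangle+\|\phi_1-W^{1/2}\alpha_1\|^2 .
\end{equation}
By Eqs.~\eref{star} and \eref{perp} and the bound $|a_S|\le C\eps$, the third term is at least $c\langle\beta,K\beta\rangle-C\eps\|\sigma\|^2$. Furthermore $\phi_1-W^{1/2}\alpha_1=\zeta-W^{1/2}\beta-W^{1/2}a_S\sigma U$. The last two terms of Eq.~\eref{Aexp} together are therefore at least $c\langle\beta,K\beta\rangle+c\|\zeta\|^2-C\eps\|\sigma\|^2$.

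For ${\cal B}$ we expand in Fourier modes $e^{iq\cdot y}$. The mode $a\psi_q+\beta_q$ contributes its expectation of $K(p-q)-K(p)$. The function $\tilde K=K-p^2=2\kappa\hD^2-\mu$ and its first two derivatives are bounded, and they converge uniformly as $\eps\to0$. In the cross term the constant $q^2$ drops out because $\beta_q\perp a$. Using also $K(p-q)\ge0$ in the $\beta_q$ term, the contribution is at least
\[
J(q)|\psi_q|^2-C|q||\psi_q|\,\|\beta_q\|-\langle\beta_q,K\beta_q\rangle ,
\]
where
\[
J(q)=\int_p\hat a^2\Big[q^2+\tfrac12\tilde K(p+q)+\tfrac12\tilde K(p-q)-\tilde K(p)\Big].
\]
This formula shows that $J(q)=J_0(q)+o(1)q^2$, where $J_0(q)$ is the expectation of $K_0-W$ in $e^{iq\cdot r}a_0$. By (H1),
\[
J_0(q)\ge c\big(\|a_0\|^4-|\langle a_0,e^{iq\cdot r}a_0\rangle|^2\big)\ge c\min(q^2,1).
\]
Also $J_0(q)\ge\|a_0\|^2q^2-C$. Thus $J(q)\ge cq^2$, and ${\cal B}\ge c\|\nabla\psi\|^2-C\langle\beta,K\beta\rangle$.

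We collect these bounds and use $Kv^4+Ku^2v^2=(K-\xi)/2$ together with Eq.~\eref{Ostar}. For small $\eps$ the result is
\begin{equation}\label{paired}
\Omega'+2\Re\langle a_S,\delta\rangle+\int_{p\in S}E_h\ \ge\ \Omega(\Gamma_*)
+c\big(\eps\|\nabla\psi\|^2+\|\beta\|^2+\|\zeta\|^2+\|\gamma'-v^2\|^2\big)-C\eps\|\sigma\|^2 .
\end{equation}
The constants here do not depend on $\Lambda$ or $M$.

\subsection*{4. The amplitude of the condensate}
We claim that for every $\varrho>0$ there is a constant $C_\varrho$ such that, for small $\eps$,
\begin{equation}\label{amp}
\|\sigma\|\le2\varrho\|\nabla\psi\|+C_\varrho\big(\|\beta\|+\|\gamma'-v^2\|\big).
\end{equation}
Since $\hat a_0\ne0$ almost everywhere, the convolutions $a_0*b$ with $\hat b$ bounded and compactly supported are dense in $L^2$. Choose $b$ so that less than $1/16$ of the weight of $|a_0*b|^2$ lies in $r>\varrho$. For small $\eps$ the same is true of $f=a*b$. Let $b_y=b(\cdot-y)$, and define
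\[
\ell(y)=\|\alpha'^\dag b_y\|_{L^2},\qquad
\ell_1(y)=\Big(\int d^3r\,|f(r)|^2|\psi(y+r)|^2\Big)^{1/2},\qquad \ell_0=\|f\| .
\]
For a periodic operator $Y$, the average over $y$ of $\|Yb_y\|_{L^2}^2$ is at most $\sup|\hat b|^2\,\|Y\|^2$. Now $\ell^2-\ell_0^2=(b_y,Yb_y)$ with $Y=(\gamma'-\gamma'^2)-(v^2-v^4)$, and $\|Y\|\le\|\gamma'-v^2\|$. Hence $\|\ell-\ell_0\|\le C_\varrho\|\gamma'-v^2\|$. Next, $\alpha'^\dag b_y=\bar\psi f(\cdot-y)+\beta^\dag b_y$, so $\|\ell-\ell_1\|\le C_\varrho\|\beta\|$. Finally, the triangle inequality gives
\[
\big\|\ell_1-\ell_0|\psi|\big\|^2\le\int d^3r\,|f(r)|^2\,\|\sigma(\cdot+r)-\sigma\|^2
\le\ell_0^2\big(\varrho^2\|\nabla\psi\|^2+\tfrac14\|\sigma\|^2\big).
\]
Adding the three estimates bounds $\ell_0\|\sigma\|$ and yields Eq.~\eref{amp}.

\subsection*{5. The unpaired part}
We split Eq.~\eref{G} as $G=G_0+X$, with $X=X_U+X_\sigma+X_\zeta$ and
\begin{equation}
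X_U=\eps\,\tu(U\omega\bar U-\omega)\tu,\qquad
X_\sigma=\tv\Delta_*\sigma\tu+{\rm h.c.},\qquad
X_\zeta=\tv(W^{1/2}\zeta\bar U)\tu+{\rm h.c.}
\end{equation}
The identity $\xi z=\hD(1-z^2)$ brings the translation-invariant part to the form
\begin{equation}\label{G0}
G_0(p)=\tu^2\big[\eps\omega+\tz^2\xi_h+\vartheta z\hD\,(2-\vartheta+\vartheta z^2)\big].
\end{equation}
For $p\le\Lambda$ the last term in the bracket is at least $\kappa\min(\hD^2,M\eps)$. Let $\kappa_\Lambda>0$ be a lower bound on $\kappa$ for $p\le\Lambda$, and take $M\ge4k^2/\kappa_\Lambda$. The set $\Sigma=\{p\le k:\hD^2\le M\eps\}$ then contains $S$. For small $\eps$, Eqs.~\eref{trunc} and \eref{G0} give the following.
\begin{itemize}
\item[(a)] On $\Sigma$ we have $\tu=u$, $\tv=v$, and $G_0=E_h$, and Eq.~\eref{slope} holds.
\item[(b)] Off $\Sigma$ we have $G_0\ge c\eps$. (Near $p=k$ this uses $\hD_0(k)\ne0$.) For $p>\Lambda$, $G_0=\eps$. For $p\le\Lambda$ and $\hD^2>M\eps$, $G_0\ge\kappa_\Lambda M\eps/4$. The set where $p\le\Lambda$ and $\hD^2\le M\eps$ has volume $o(1)$.
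\item[(c)] $|\tv\hD|\le CM\eps$ and $\tv^2\le CM\eps$. Since $\tv^2/\eps\to0$ almost everywhere and $\tv=0$ for $p>\Lambda$, also $\int_p\tv^2=o(\eps)$.
\end{itemize}

Let $Q=1(G<0)-1_S$ and ${\cal T}=\Tr G_0Q$. Denote by $+$ and $-$ the blocks outside and inside $S$. Then $Q_{++}\ge0\ge Q_{--}$ and $Q^2\le Q_{++}-Q_{--}$, so that
\begin{equation}\label{T}
{\cal T}=\Tr|G_0|(Q_{++}-Q_{--})\ge\big\||G_0|^{1/2}Q\big\|^2 .
\end{equation}
By (a),
\begin{equation}\label{expand}
\Tr G\,1(G<0)=\int_{p\in S}E_h+2\Re\langle a_S,\delta\rangle+\Tr X_U1_S+{\cal T}+\Tr XQ .
\end{equation}

To estimate the terms containing $X$, note that an operator with kernel $Y(r,y)$ equals $\int d^3r\,e^{-ip\cdot r}\,Y(r,\cdot)$, where $Y(r,\cdot)$ acts by multiplication. Each part of $X$ is thus a superposition of operators $AgB$, with $A,B$ functions of momentum and $g$ a periodic function of position. For $X_\zeta$ we use $\int d^3r\,W^{1/2}\|\zeta(r,\cdot)\|\le C\|\zeta\|$. The kernel of $U\omega\bar U-\omega$ is $\check\omega(r)[U(y+r)\bar U(y)-1]$, where $\check\omega$ is the rapidly decaying Fourier transform of $\omega-1$. Since $U=\psi-\sigma U$,
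\begin{equation}\label{DU}
\|U(\cdot+r)-U\|\le(2+|r|)D,\qquad D\equiv\|\nabla\psi\|+\|\sigma\| .
\end{equation}

The term $\Tr X_U1_S$ is the integral of $\eps\check\omega(r)$ times two factors. One is the Fourier transform of $u^21_S$, which is real and $O(t)$. The other is the average of $U(y+r)\bar U(y)-1$, whose real part is $-\frac12\|U(\cdot+r)-U\|^2$. As the trace is real,
\begin{equation}\label{first}
|\Tr X_U1_S|\le C\eps tD^2 .
\end{equation}

Let $P=1_\Sigma$ and $P^\perp=1-P$. Equation \eref{T} gives
\begin{equation}\label{off}
|\Tr(X-PXP)Q|\le2\,\|G_0^{-1/2}P^\perp X\|\,{\cal T}^{1/2}.
\end{equation}
We use $\|AgB\|^2\le\|g\|^2\sup|B|^2\int_p|A|^2$, and the same bound with $A$ and $B$ exchanged. Then (b) and (c) yield
\begin{align}
\|G_0^{-1/2}P^\perp X_\sigma\|^2&\le C_{\Lambda,M}\,\eps\|\sigma\|^2,\nonumber\\
\|G_0^{-1/2}P^\perp X_\zeta\|^2&\le o(1)\|\zeta\|^2,\label{offs}\\
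\|G_0^{-1/2}P^\perp1_{p\le\Lambda}X_U\|^2&\le\eps\,[C_\Lambda/M+o(1)]\,D^2 .\nonumber
\end{align}
For the remaining momenta, $1_{p>\Lambda}X_U=\eps1_{p>\Lambda}U(\omega-1)\bar U\tu$. Because $\omega-1$ vanishes for $p>\Lambda/2$, the first factor $U$ must transfer a momentum larger than $\Lambda/2$. Hence
\begin{equation}\label{high}
\|G_0^{-1/2}1_{p>\Lambda}X_U\|^2\le C\eps\sum_{|q|>\Lambda/2}|U_q|^2\le C\eps\big(\Lambda^{-2}\|\nabla\psi\|^2+\|\sigma\|^2\big).
\end{equation}

The block $PXP$ contains the Fermi surfaces. For it we need the bound
\begin{equation}\label{LT}
|\Tr(AgB\,PQP)|\le C\sup|A|\,\sup|B|\,\|g\|\,({\cal T}/t)^{1/2},
\end{equation}
which is proved in part 7. Together with (c), Eq.~\eref{DU}, and $\eps=t^2$, it gives
\begin{equation}\label{on}
|\Tr PXPQ|^2\le C_M\,t\,\big(\eps D^2+\|\zeta\|^2\big)\,{\cal T}.
\end{equation}
We insert Eqs.~\eref{first}--\eref{high} and \eref{on} in Eq.~\eref{expand} and use ${\cal T}-s{\cal T}^{1/2}\ge-s^2/4$. This leaves
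\begin{align}
\Tr G\,1(G<0)\ge{}&\int_{p\in S}E_h+2\Re\langle a_S,\delta\rangle
-\eps\Big[\frac C{\Lambda^2}+\frac{C_\Lambda}M+o(1)\Big]\|\nabla\psi\|^2\nonumber\\
&-C_{\Lambda,M}\,\eps\|\sigma\|^2-o(1)\|\zeta\|^2 .\label{unpaired}
\end{align}

\subsection*{6. Proof of the theorem}
Combine Eqs.~\eref{sep}, \eref{paired}, and \eref{unpaired}. The terms $\int_{p\in S}E_h$ and $2\Re\langle a_S,\delta\rangle$ cancel. Choose $\Lambda$, and then $M$, so large that $C/\Lambda^2+C_\Lambda/M$ is less than a quarter of the constant $c$ in Eq.~\eref{paired}. For small $\eps$ we find
\[
\Omega(\Gamma)-\Omega(\Gamma_*)\ge\frac c2\big(\eps\|\nabla\psi\|^2+\|\beta\|^2+\|\zeta\|^2+\|\gamma'-v^2\|^2\big)-C'\eps\|\sigma\|^2,
\]
with $C'$ now fixed. Choose $\varrho$ so that $8(C'+1)\varrho^2\le c/4$, and then $\eps$ so small that $4(C'+1)C_\varrho^2\,\eps\le c/2$. By Eq.~\eref{amp} the right-hand side is then at least
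\[
\frac c4\,\eps\|\nabla\psi\|^2+\eps\|\sigma\|^2+\frac c2\|\zeta\|^2 .
\]
Since $\Delta-\Delta_*\psi=W^{1/2}\zeta$ and $W$ is bounded, Eq.~\eref{main} follows.

\subsection*{7. Proof of Eq.~\eref{LT}}
We adapt to thin shells the method of Frank, Lewin, Lieb, and Seiringer,\cite{FLLS} which builds on an argument of Rumin.\cite{Rumin} Let $|A|,|B|\le1$. It suffices to show that the diagonal $(BPQPA)(y,y)$ has mean square at most $C{\cal T}/t$. We treat the blocks of $Q$ separately.

Let $Y=\pm PQ_{\pm\pm}P$, so that $0\le Y\le P$. Put $\rho_B(y)=(BYB^\dag)(y,y)$. The Schwarz inequality gives $|(BYA)(y,y)|^2\le\rho_B\rho_{A^\dag}$. By Eq.~\eref{slope}, the part of $\Sigma$ with $|E_h|\le e$ has volume at most $Ce/t$. Let $\rho_B^e$ be defined like $\rho_B$, with $B$ replaced by $B1_{|E_h|>e}$. The triangle inequality gives $\sqrt{\rho_B}\le\sqrt{\rho_B^e}+\sqrt{Ce/t}$. With an overbar for the spatial average, Eq.~\eref{T} then implies
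\[
{\cal T}\ge\int_0^\infty de\;\overline{\rho_B^e}\ge\overline{\int_0^\infty de\,\big(\sqrt{\rho_B}-\sqrt{Ce/t}\,\big)_+^2}=\frac t{6C}\|\rho_B\|^2 .
\]
The same holds for $\rho_{A^\dag}$, which settles the diagonal blocks.

For an off-diagonal block we apply the Schwarz inequality to each Fourier coefficient of its diagonal. By Eq.~\eref{T} the mean square is at most $2{\cal T}\sup_q\chi(q)$, where
\[
\chi(q)=\int_p\frac{1_S(p)\,1_{\Sigma\setminus S}(p+q)}{|E_h(p)|+|E_h(p+q)|} .
\]
Clearly $\chi(0)=0$. For $q\ne0$ use the variables $s=|p|$ and $s'=|p+q|$. Then $d^3p=2\pi ss'\,ds\,ds'/|q|$, with $s,s'\le k$ and $|s-s'|\le|q|$. A Fermi radius lies between $s$ and $s'$, so the distances $d,d'$ of Eq.~\eref{slope} satisfy $d+d'\le|q|$. Each value of $d$ is taken for at most $4n$ values of $s$. Thus
\[
\chi(q)\le\frac C{t|q|}\iint_{d,d'\ge0,\ d+d'\le|q|}\frac{{\rm d}d\,{\rm d}d'}{d+d'}=\frac Ct ,
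\]
which completes the proof.

\subsection*{8. Weak potentials}
Let $W=\lambda W_1$ with $W_1\not\equiv0$, $\mu>0$, and $p_FR<\pi/2$. In this part $\phi$ is real and radial, and $\Delta=W^{1/2}\phi$ and $K$ are those of the balanced problem. Consider the functional $\|\phi\|^2-\frac12\int_p(K-|\xi|)$. Because $\frac12(K-|\xi|)\le\min(|\hD|,\hD^2/|\xi|)$, the integral is weakly continuous and is $o(\|\phi\|^2)$ for large $\|\phi\|$. A minimizer therefore exists. It is not zero, since for $\phi=sW_1^{1/2}$ the integral behaves as $s^2\ln(1/s)$ at small $s$. It solves the gap equation
\begin{equation}\label{BS}
\phi=\lambda\,W_1^{1/2}K^{-1}W_1^{1/2}\phi .
\end{equation}

We now extract the singular part of this operator, as in Ref.~\onlinecite{FHNS}. Let $L_p$ have the kernel $W_1^{1/2}(x)\,j_0(p|x-x'|)\,W_1^{1/2}(x')$. Then $W_1^{1/2}K^{-1}W_1^{1/2}=\int_pL_p/K$. In operator norm, the momenta $p>2p_F$ contribute $O(1)$ and $L_p-L_{p_F}=O(|p-p_F|)$. Since $K\ge|\xi|$,
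\begin{equation}\label{split}
W_1^{1/2}K^{-1}W_1^{1/2}=I\,L_{p_F}+O(1),\qquad I=\int_{p<2p_F}\frac1K ,
\end{equation}
uniformly for small $\lambda$, provided that $I$ is finite. This is so if $\hD(p_F)\ne0$. If instead $\hD(p_F)=0$, then $L_{p_F}\phi=0$, and the same splitting in Eq.~\eref{BS} gives $\|\phi\|\le C\lambda\|\phi\|$. That is impossible for small $\lambda$.

Because $2p_FR<\pi$, the kernel of $L_{p_F}$ is strictly positive wherever $W_1(x)W_1(x')>0$. By the Perron-Frobenius theorem its largest eigenvalue $e_1$ is simple, with a positive and hence radial eigenfunction. On radial functions $L_{p_F}$ has rank one, so this eigenfunction is $\varphi=W_1^{1/2}j_0(p_Fr)$. Equations \eref{BS} and \eref{split} now show that the component of $\phi$ orthogonal to $\varphi$ is $O(\lambda)\|\phi\|$, and that $Ie_1=1/\lambda+O(1)$. The second eigenvalue of the operator \eref{split} is at most $Ie_2+O(1)$, where $e_2<e_1$ is the second eigenvalue of $L_{p_F}$. For small $\lambda$ it lies below $1/\lambda$. So $1/\lambda$ is the largest eigenvalue, and it is simple. By the Birman-Schwinger principle, $K-W\ge0$ with a non-degenerate zero mode.

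Finally, $\hD$ is proportional to $F+O(\lambda)$, uniformly together with its derivative, where $F$ is given by Eq.~\eref{F}. As $F>0$ for $p\le p_F$, (H1) holds. Simple zeros of $F$ persist and no others appear in $[0,k]$, so (H2) holds whenever the zeros of $F$ in that interval are simple and $F(k)\ne0$.

\end{document}
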